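\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\grad}{grad}
\title{A direct proof of the Finsler conformal\\ Lichnerowicz--Obata conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Matveev, Rademacher, Troyanov and
Zeghib that a Finsler manifold with a complete essential conformal vector
field is conformally a round sphere or a Minkowski space. The Riemannian
theorem of Alekseevskii, Ferrand, Obata and Schoen is not used: the Minkowski
coordinates are obtained directly as a limit of the flow.
\end{abstract}

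\section{Definitions and results}

A \emph{norm} on a real vector space means here a convex, positively
homogeneous function of degree one that is positive away from the origin. It
need not be symmetric or strictly convex. A \emph{Finsler metric} on a
manifold $M$ is a function $F$ on $TM$, smooth off the zero section, whose
restriction $F_x$ to each $T_xM$ is a norm. Manifolds, maps and vector fields
are smooth.

We write $N\sim N'$ if two norms are proportional. This relation passes to
pointwise limits, provided the limits are norms. A diffeomorphism
$h:(M,F)\to(M',F')$ is \emph{conformal} if $F'_{h(x)}\circ dh_x\sim F_x$ for
all $x$. The factor of proportionality is then a smooth function, and $h$ is a
\emph{homothety} if it is constant. A complete vector field $v$ is
\emph{conformal} if its flow $\phi^t$ consists of conformal maps. It is
\emph{essential} if the flow preserves no metric $\lambda F$, where $\lambda$
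is a positive smooth function.

\begin{example}
A norm $N$ on $\rn$, smooth off the origin, defines the \emph{Minkowski space}
$(\rn,N)$, with $F_x=N$ for all $x$. Its linear conformal maps are homotheties.
\end{example}

\begin{example}
The round sphere is $S^n=\rn\cup\{\infty\}$, and the inversion
$\iota(x)=x/|x|^2$ is a conformal chart at $\infty$. If $R_x$ denotes the
Euclidean reflection in the hyperplane $x^\perp$, then
\begin{equation}\label{inv}
d\iota_x=|x|^{-2}R_x .
\end{equation}
\end{example}

The following is the main result of Matveev, Rademacher, Troyanov and Zeghib
\cite{MRTZ}.

\begin{theorem}\label{main}
Let $(M,F)$ be a connected Finsler manifold of dimension $n\ge2$ with a
complete conformal vector field $v$. Then at least one of the following is true.
\begin{enumerate}
\item The flow of $v$ preserves $\lambda F$ for some smooth function $\lambda>0$.
\item $(M,F)$ is conformally diffeomorphic to the round sphere $S^n$.
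\item There is a conformal diffeomorphism of $(M,F)$ onto a Minkowski space
that turns the flow of $v$ into a group of homotheties.
\end{enumerate}
\end{theorem}

The Riemannian case is due to Obata \cite{Ob}, Alekseevskii \cite{Al} (see
also \cite{Yo}), Ferrand \cite{Fe} and Schoen \cite{Sc}. The proof in
\cite{MRTZ} applies that theorem to an averaged Riemannian metric and then
examines the M\"obius flows one by one. Matveev and Troyanov \cite{MT} later
treated arbitrary conformal transformations with a more convenient average,
again starting from the Riemannian theorem. In both proofs, that theorem
carries most of the difficulty.

The proof below does without it. We put $v$ into a normal form at each zero
(Section~\ref{sec:av}). If $v$ is a rotation near every zero, an invariant
metric can be written down. Otherwise a limit of the flow identifies an open
subset of $M$ with an entire Minkowski space (Section~\ref{sec:proof}). Such a
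subset is all of $M$ unless $M$ is the round sphere (Section~\ref{sec:emb}).
For a reader who grants the Riemannian theorem, the argument shrinks to three
short paragraphs; see Remark~\ref{short}.

\begin{remark}\label{tools}
Besides basic differential geometry, differential equations and complex
analysis, we use four textbook facts.
\begin{itemize}
\item \emph{Morrey's inequality.} Smooth functions on $S^{n-1}$, $n\ge 2$,
satisfy $(\max u-\min u)^n\le C\int_{S^{n-1}}|du|^n$, where $C$ depends only on $n$.
\item \emph{The Weyl--Schouten theorem.} A Riemannian metric is locally
conformally flat if and only if its Weyl tensor ($n\ge4$) or Cotton tensor
($n=3$) vanishes. For $n=2$ it is always locally conformally flat.
\item \emph{Liouville's theorem.} For $n\ge3$, a conformal map between
connected open subsets of Euclidean $\rn$ is the restriction of a M\"obius
transformation.
\item \emph{Uniformization}, needed only for $n=2$. A simply connected Riemann
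surface is biholomorphic to the disc, the plane or the sphere.
\end{itemize}
\end{remark}

\section{Averaged Riemannian metric and the zeros of $v$}\label{sec:av}

We use the Binet--Legendre metric \cite{Ce,MT}. For a norm $N$ on $\rn$ with
unit ball $\Omega$, let $g_N$ be the scalar product whose dual is given on
covectors $\theta$ by
\[
g_N^*(\theta,\theta)=\frac{n+2}{\operatorname{vol}\Omega}\int_\Omega\theta(\xi)^2\,d\xi
=n\,\frac{\int_{S^{n-1}}\theta(u)^2N(u)^{-n-2}\,du}{\int_{S^{n-1}}N(u)^{-n}\,du}.
\]
The first expression shows that the construction commutes with linear
isomorphisms and that $g_{\lambda N}=\lambda^2g_N$. The second shows that the
scalar products $g_{F_x}$ form a smooth Riemannian metric $g$ on $M$. A map
that is conformal for $F$ with factor $\lambda$ is therefore conformal for $g$
with factor $\lambda^2$.

\begin{lemma}\label{normal}
Let $p$ be a zero of the complete conformal field $v$. There are coordinates
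$x$ centred at $p$ and a skew-symmetric matrix $S$ such that either
\begin{itemize}
\item[\rm(a)] $v=Ax$, where $A=a\,\id+S$ and $a\in\R$, or
\item[\rm(b)] $v=Sx+|x|^2R_xb+O(|x|^3)$, where $b\ne0$ and $Sb=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $n=2$. By uniformization the flow lifts to a group of M\"obius
transformations of the universal cover. Hence $v=c_1z+c_2z^2$ in a complex
coordinate centred at $p$. If $c_2=0$, this is (a). If $c_1\ne0$, the
coordinate $z/(c_1+c_2z)$ gives (a). Otherwise we have (b) with $S=0$ and
$b=-\bar c_2$.

Let $n\ge3$ and write $L_vg=2\psi g$. The linear part of $v$ at $p$ is
$A=a\,\id+S$ with $a=\psi(p)$ and $S$ skew. Replacing $g$ by $e^{2f}g$, where
$f(p)=0$, adds $v(f)$ to $\psi$, and so adds $A^{T}\grad f(p)$ to
$\grad\psi(p)$. The image of $A^T$ is $(\ker A)^\perp$, so we may assume that
\[
b:=-\tfrac12\grad\psi(p)\in\ker A .
\]

Suppose $b\ne0$. Then $a|b|^2=\langle Ab,b\rangle=0$, so $a=0$ and $Sb=0$. In
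normal coordinates the equation $L_vg=2\psi g$ reads
\[
\partial_iv^j+\partial_jv^i=-4\langle b,x\rangle\delta_{ij}+O(|x|^2).
\]
The field $|x|^2R_xb=|x|^2b-2\langle b,x\rangle x$ solves this with no error
term. If $u$ is its difference from the quadratic part of $v$, then
$\partial_k\partial_iu^j$ is symmetric in $k,i$ and skew in $i,j$, hence zero.
This gives (b).

Suppose $b=0$. Let
$P=\frac1{n-2}\bigl(\mathrm{Ric}-\frac{\mathrm{scal}}{2(n-1)}g\bigr)$, and
consider the conformal geodesic equations \cite{FS} for a curve $\gamma$ and a
covector field $\beta$ along it:
\[
\nabla_{\dot\gamma}\dot\gamma=-2\beta(\dot\gamma)\dot\gamma+|\dot\gamma|^2\beta^\sharp,
\qquad
\nabla_{\dot\gamma}\beta=\beta(\dot\gamma)\beta-\tfrac12|\beta|^2\dot\gamma^\flat+P(\dot\gamma,\cdot).
\]
Passing from $g$ to $e^{2\omega}g$ adds
$d\omega(X)Y+d\omega(Y)X-g(X,Y)\grad\omega$ to $\nabla_XY$, and adds
$-\nabla d\omega+d\omega\otimes d\omega-\frac12|d\omega|^2g$ to $P$.
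Substitution shows that a solution $(\gamma,\beta)$ for $g$ gives the solution
$(\gamma,\beta-d\omega)$ for $e^{2\omega}g$.

Put $E(\xi)=\gamma(1)$ for the solution with $\gamma(0)=p$,
$\dot\gamma(0)=\xi$, $\beta(0)=0$. Since $(\gamma(cs),\beta(cs))$ is again a
solution for constant $c$, the map $E$ is defined near $0\in T_pM$ and
$dE_0=\id$. Now $(\phi^t)^*g=e^{2\omega}g$ with
$\omega=\int_0^t\psi\circ\phi^s\,ds$, and $d\omega_p=0$ because $b=0$. So
$\phi^t$ carries $(\gamma,\beta-d\omega)$ to the solution for $g$ with initial
data $(p,e^{tA}\xi,0)$. Thus $\phi^t\circ E=E\circ e^{tA}$ near $0$, and the
chart $E^{-1}$ gives (a).
\end{proof}

\begin{remark}
The study of the flow at a zero goes back to \cite{Al,Yo}. The criterion $b=0$
for linearizability is known from work of Beig and Capocci \cite{Ca} and of
Frances \cite{Fr1}, who also linearizes by a conformal exponential map. Frances
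goes on to prove, with the Cartan connection, that $g$ is conformally flat near
a zero of type (b). We need only the Taylor expansion.
\end{remark}

\section{Conformal embeddings of Minkowski spaces}\label{sec:emb}

\begin{lemma}\label{emb}
Let $(M,F)$ be connected, of dimension $n\ge2$, and let $h$ be a conformal
diffeomorphism of an open set $B\subset M$ onto a Minkowski space $(\rn,N)$. If
$B\ne M$, then $(M,F)$ is conformally diffeomorphic to the round sphere.
\end{lemma}

\begin{proof}
Choose linear coordinates in which $g_N$ is the standard scalar product. Then
$h$ is also conformal from $(B,g)$ to Euclidean space.

\emph{Step 1: $M\setminus B$ is a point.} Suppose that $\partial B$ contains two
points. Take a compactly supported smooth function $f$ on $M$ that equals $0$
on a ball about the first and $1$ on a ball about the second. In each ball,
join a point of $B$ to the centre by a path. The part of this path before it
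first leaves $B$ is mapped by $h$ to a path tending to infinity. Hence
$u=f\circ h^{-1}$ takes both values $0$ and $1$ on every sufficiently large
sphere $|y|=r$. Morrey's inequality, rescaled, gives
$\int_{|y|=r}|du|^n\ge 1/(Cr)$. Integrating in $r$ and using the conformal
invariance of $\int|du|^n$, we reach the contradiction
\[
\infty=\int_{\rn}|du|^n\,dy=\int_B|df|_g^n\,d\mathrm{vol}_g<\infty .
\]
As $M$ is connected, $\partial B$ is not empty, so it is a single point $q$.
Then $B$ is open and closed in the connected set $M\setminus\{q\}$, and equals it.

\emph{Step 2: $\iota\circ h$ extends to a chart at $q$.} The metric $g$ is
conformally flat near $q$: for $n\ge3$ its Weyl or Cotton tensor vanishes on
$B$, hence also at $q$. In a conformal chart about $q$, the map $\iota\circ h$
is an injective conformal map of a punctured Euclidean ball, and it tends to
$0$ at the centre. It extends across the centre as a local diffeomorphism. For
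$n\ge3$ this follows from Liouville's theorem, and for $n=2$ from the removable
singularity theorem and injectivity. So $h$ extends to a diffeomorphism
$M\to S^n$.

\emph{Step 3: $N$ is Euclidean.} In the chart $x=\iota\circ h$ we have
$F_x\sim N\circ R_x$ for $x\ne0$, by \eqref{inv}. Letting $x\to0$ along a line
gives
\[
F_q\sim N\circ R_\xi\qquad\text{for every }\xi\ne0 .
\]
So the norms $N\circ R_\xi$ are all proportional. They have the same maximum on
the Euclidean unit sphere, and are therefore equal. Thus $N$ is invariant under
products of two reflections. These generate $SO(n)$, so $N$ is a multiple of
the Euclidean norm. The diffeomorphism $(M,F)\to S^n$ is then conformal on $B$,
and by continuity at $q$.
\end{proof}

\begin{remark}
For Riemannian metrics Lemma~\ref{emb} is known; see Frances \cite{Fr2},
Eastwood \cite{Ea}, and Eastwood and Gover \cite{EG}. Step~1 is the classical
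length--area argument, in a form close to \cite{EG}, and Step~2 is as in
\cite{Ea}. The reflections in Step~3 come from \cite{MRTZ,MT}, where they
compare two Minkowski charts. Here one chart and the continuity of $F$ at
infinity suffice.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Lemma~\ref{normal} leaves three cases. In the last two we fix a sequence
$t_k\to\infty$ with $e^{t_kS}\to\id$, as in \cite{MRTZ}. It exists because the
orthogonal group is compact.

\subsection{Case 1: every zero is of type (a) with $a=0$}

This includes the case where $v$ has no zeros. Write
$(\phi^t)^*F=\lambda_tF$, so that $(\phi^t)^*g=\lambda_t^2g$. Call a smooth
function $\sigma\ge0$ on $M$ a \emph{weight} if
$\sigma\circ\phi^t=\lambda_t^2\sigma$ for all $t$. The function $g(v,v)$ is a
weight, positive wherever $v\neq0$.

Near a zero the flow is the rotation $e^{tS}$, which preserves $|x|$ and the
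coordinate volume. Hence $\chi(|x|^2)\det(g_{ij})^{1/n}$, extended by zero, is
a weight for any cut-off function $\chi\ge0$ with small support and
$\chi(0)=1$. (The same volume comparison appears in
\cite[Section~2.2]{DFMPZ}.) The zero set of $v$ is closed and these supports can
be taken arbitrarily small, so some locally finite sum of such weights is
positive at every zero. Adding $g(v,v)$ gives a weight $\sigma>0$. The flow
preserves $F/\sqrt\sigma$, which is statement~1.

\subsection{Case 2: some zero $p$ is of type (a) with $a\ne0$}

Replacing $v$ by $-v$ if necessary, assume $a<0$. A small coordinate ball $H$
about $p$ is mapped into itself by $\phi^t=e^{tA}$ for $t\ge0$. The
diffeomorphisms $e^{-tA}\circ\phi^t:\phi^{-t}(H)\to e^{-at}H$ extend one another
as $t$ grows. They define a diffeomorphism $h$ of
$B=\bigcup_{t\ge0}\phi^{-t}(H)$ onto $\rn$, with $h\circ\phi^t=e^{tA}\circ h$.

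For $m\in B$ and large $t$ we have $d\phi^t_m=e^{at}e^{tS}dh_m$. Since
$\phi^t$ is conformal and $\phi^t(m)\to p$,
\begin{equation}\label{lim1}
F_m\sim F_{\phi^t(m)}\circ e^{tS}\circ dh_m\longrightarrow F_p\circ dh_m
\qquad(t=t_k\to\infty).
\end{equation}
So $h$ is conformal onto $(\rn,F_p)$. If $B=M$, the flow becomes linear and
statement~3 holds. Otherwise Lemma~\ref{emb} gives statement~2.

\subsection{Case 3: some zero $p$ is of type (b)}

Multiplying $v$ by a constant, assume $|b|=1$. By \eqref{inv}, in the inverted
coordinates $y=\iota(x)$ the field is nearly a screw motion:
\[
v=Sy+b+w(y),\qquad D^jw=O(|y|^{-1-j})\quad(j\ge0,\ |y|\to\infty).
\]
Indeed $w(y)=|y|^2R_y\,r(\iota(y))$, where $r$ is the smooth remainder in (b).
The estimates follow from $D^jr=O(|x|^{3-j})$ and the homogeneity of $\iota$.

Take $\rho$ so large that the half-space $H=\{\langle y,b\rangle>\rho\}$ lies in
this chart and $|w|\le\frac12$ on $H$. We regard $H$ as a subset of $M$. Since
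$\langle Sy,b\rangle=0$, we have $\langle v,b\rangle\ge\frac12$ on $H$. As $v$
grows at most linearly, forward orbits stay in $H$, and
\begin{equation}\label{drift}
\langle\phi^t(y),b\rangle>\rho+t/2\qquad(y\in H,\ t\ge0).
\end{equation}

\emph{The limit map.} The maps $z_t=e^{-tS}\circ\phi^t:H\to\rn$ satisfy
\begin{equation}\label{ode}
z_0=\id,\qquad \partial_tz_t=b+e^{-tS}w(e^{tS}z_t).
\end{equation}
Differentiating $j\ge1$ times in $y$ and using \eqref{drift}, we get
\[
|\partial_tD^jz_t|\le C_j(\rho+t)^{-2}\bigl(|D^jz_t|+Q_j\bigr).
\]
Here $C_j$ is independent of $\rho$, $Q_1=0$, and $Q_j$ is a polynomial in
$|Dz_t|,\dots,|D^{j-1}z_t|$. The factor $(\rho+t)^{-2}$ is integrable. By
Gronwall's inequality and induction on $j$, each $D^jz_t$ is uniformly bounded,
and hence converges uniformly on $H$ as $t\to\infty$. Moreover
$|Dz_t-\id|\le e^{C_1/\rho}-1\le\frac12$ once $\rho$ is large. Fix $o\in H$. Then
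\begin{equation}\label{h}
h=\lim_{t\to\infty}e^{-tS}\bigl(\phi^t-\phi^t(o)\bigr)
\end{equation}
exists on $H$, with locally uniform convergence of all derivatives, and
$|Dh-\id|\le\frac12$. Since $H$ is convex, $h$ embeds it in $\rn$. By the
contraction principle, if $H$ contains a ball about $y$, then $h(H)$ contains
the ball of half the radius about $h(y)$.

Replacing $t$ by $t+s$, with $s\ge0$, shows that the limit \eqref{h} exists in
the same sense on $\phi^{-s}(H)$, where
\[
h=e^{-sS}\bigl(h\circ\phi^s-h(\phi^s(o))\bigr).
\]
So $h$ embeds each $\phi^{-s}(H)$, and hence their increasing union $B$. By
\eqref{drift}, $H$ contains the ball of radius $s/2$ about $\phi^s(o)$, so
$h(B)$ contains the ball of radius $s/4$ about $0$. As $s$ is arbitrary,
$h:B\to\rn$ is a diffeomorphism.

\emph{The limit map is conformal.} Let $m\in B$, and for large $t$ let $y_t$ be
the $y$-coordinate of $\phi^t(m)$. By \eqref{ode},
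$\partial_t(e^{-tS}y_t)\to b$. Since $e^{tS}b=b$, it follows that $y_t/t\to b$.
Hence $\iota(y_t)\to0$ and $R_{y_t}\to R_b$. Writing $F$ in the original chart
$x$ and using \eqref{inv}, we obtain
\begin{equation}\label{lim2}
F_m\sim F_{\iota(y_t)}\circ R_{y_t}\circ d\phi^t_m\longrightarrow
F_p\circ R_b\circ dh_m\qquad(t=t_k\to\infty),
\end{equation}
where $d\phi^t_m$ takes its values in the chart $y$. So $h$ is conformal onto
$(\rn,F_p\circ R_b)$. The fixed point $p$ is not in $H$, hence not in $B$.
Lemma~\ref{emb} gives statement~2, and the proof is complete. \qed

\begin{remark}\label{short}
If the Riemannian theorem is granted, as in \cite{MRTZ,MT}, only \eqref{lim1},
\eqref{lim2} and Step~3 of Lemma~\ref{emb} are needed. Indeed, let $v$ be
essential. Then it is essential for $g$, so $(M,g)$ is conformally $\rn$ or
$S^n$. It has a zero, since otherwise $F/F(v)$ would be invariant; on the
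sphere we place a zero at $\infty$. The flow now consists of similarities of
$\rn$, and after a translation $v=Ay+b$ with $A=a\,\id+S$ and $Ab=0$. If
$a\ne0$, then $b=0$ and \eqref{lim1} applies with $h=\id$. If $a=0$,
essentiality forces $M=S^n$ and $b\ne0$, and \eqref{lim2} applies with
$p=\infty$ and $h=\id$. Either way $F$ is conformally Minkowski on $\rn$. This
gives statement~3 if $M=\rn$, and Step~3 gives statement~2 if $M=S^n$.
\end{remark}

\section{Conclusion}

Both essential cases of Theorem~\ref{main} come from one mechanism: an open set
flows into a zero $p$ of $v$, and so inherits the single norm $F_p$. The maps
$h$ that express this are the analogues of the Koenigs and Fatou coordinates of
complex dynamics \cite{Mi}, and are constructed in the same way. Riemannian
metrics need no separate treatment, so the argument also proves the Riemannian
theorem for complete vector fields.

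The proof does use the vector field, since $g(v,v)$ is what reduces the problem
to the zeros. It does not reprove the stronger results of \cite{Fe,Sc,MT} on
arbitrary groups of conformal transformations.

\end{document}
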